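\documentclass{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\map}{map}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ddg}{\mathbf{D}_{\mathrm{dg}}}
\newcommand{\QQ}{\mathbb{Q}}
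\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Hopf modules and rational orthogonal calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that continuous functors from real inner product spaces to rational spectra are equivalent to differential graded objects in an explicit abelian category, whose objects are Hopf modules over the homology of the spaces $BO(k)$. Under this equivalence, Weiss's $n$th polynomial approximation is the passage to a Serre quotient, and we show that this quotient has injective dimension exactly $n$. Natural transformations into a polynomial functor of degree at most $n$ are therefore computed by an Adams spectral sequence with $n+1$ rows. The corresponding results for unitary calculus are proved as well.
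\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weiss's orthogonal calculus \cite{Wei95} approximates a continuous functor $F$ on real inner product spaces by a tower of polynomial functors $T_nF$, and it identifies the $n$th layer of the tower with a spectrum acted on by $O(n)$. Many of its geometric applications are rational; see, e.g., \cite{ALV07,KRW21}. Rationally, a single layer is an algebraic object. Barnes \cite{Bar17} combined Weiss's classification with a theorem of Greenlees and Shipley \cite{GS14} to describe homogeneous functors of degree $n$ by differential graded torsion modules over $H^*(BSO(n))[O(n)/SO(n)]$. This does not tell us how the layers are attached to each other, or how they are extracted from $F$. For spectrum-valued functors, Malin and Taggart \cite{MT24} described the attaching data by Koszul duality, and Barnes, K\k{e}dzi\-o\-rek, and Taggart \cite{BKT25} identified polynomial functors of degree at most $n$ with diagrams of spectra on orthogonal epimorphisms between spaces of dimension at most $n$. Both descriptions are homotopical. After rationalization, the second one gives modules over a dg category of chains on Stiefel manifolds.

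In rational equivariant stable homotopy theory one asks for more than a dg category. In Greenlees's programme \cite{Gre99,Gre08,GS18}, an \emph{abelian model} is a graded abelian category, receiving a computable homology theory, whose differential graded objects recover the whole homotopy theory. If its injective dimension is finite, then maps are computed from homology by a finite spectral sequence. Barnes's theorem gives such a model for one layer. To our knowledge, the following problem has remained open:
\begin{center}\emph{Does the whole of rational orthogonal calculus have an abelian model?}\end{center}
We answer this affirmatively for spectrum-valued functors, with no assumption of polynomiality, connectivity, or convergence.

Let $\cF$ be the $\infty$-category of continuous functors from finite-dimensional real inner product spaces to rational spectra. Write $\QQ_+$ and $\QQ_-$ for the trivial and the determinant representation of $O(k)$. For $F\in\cF$, put
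\begin{equation}\label{homology}
(\HH F)^{\pm}:=\bigoplus_{k\geq0}\pi_*\big((F(\RR^k)\otimes\QQ_\pm)_{hO(k)}\big).
\end{equation}
For the constant functor $\QQ$ we obtain two polynomial rings under Whitney sum,
\[A^+=\QQ[a,b_2,b_4,\ldots]\quad\text{and}\quad A^-=\QQ[b_1,b_3,\ldots],\]
where $a$ comes from $BO(1)$, each $b_i$ comes from $BO(2)$, and $b_0=a^2$. In general, the pair $A=(A^+,A^-)$ both acts and coacts on $\HH F$. We call such a structure a \emph{Hopf module} (Definition~\ref{Hopf}). Hopf modules form a graded Grothendieck category $\cA$, and we denote by $\Ddg(\cA)$ the derived $\infty$-category of its differential graded objects.

\begin{theorem}[Theorem~\ref{model}]\label{intro-model}
There is an equivalence of stable $\infty$-categories $\cF\simeq\Ddg(\cA)$ under which $\HH$ corresponds to taking homology.
\end{theorem}

The functor $T_n$ is defined by infinitely iterating a homotopy limit, so it is not evident that its vanishing can be read from homology. It turns out to have a simple algebraic meaning. Let $\cN_n\subseteq\cA$ consist of the Hopf modules $M$ such that, for each $i\leq n$, the element $b_i$ acts locally nilpotently on $M^+$ if $i$ is even and on $M^-$ if $i$ is odd. Put $\cA_n:=\cA/\cN_n$, and let $\cP_n\subseteq \cF$ consist of the polynomial functors of degree at most $n$.

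\begin{theorem}[Theorem~\ref{polynomial}]\label{intro-poly}
For $F\in\cF$, we have $T_nF\simeq0$ if and only if $\HH F\in\cN_n$. There is an equivalence $\cP_n\simeq\Ddg(\cA_n)$ under which $T_n$ is induced by the quotient functor $\cA\to\cA_n$.
\end{theorem}

It remains to ask:
\begin{center}\emph{What is the injective dimension of $\cA_n$?}\end{center}
The model for the top layer alone has injective dimension $\lfloor n/2\rfloor$, the rank of $O(n)$. Attaching the other layers adds precisely $\lceil n/2\rceil$.

\begin{theorem}[Theorem~\ref{dimension} and Corollary~\ref{Adams}]\label{intro-dim}
The injective dimension of $\cA_n$ is $n$. For all $F,G\in\cF$, there is a strongly convergent spectral sequence
\[E_2^{s,t}=\Ext^s_{\cA_n}(\HH F\tw t,\HH G)\Longrightarrow\pi_{t-s}\map(F,T_nG),\]
concentrated in the rows $0\leq s\leq n$.
\end{theorem}

Two known methods enter the proofs. Passing through a weight-graded version of a category, and then forgetting the weights, is the method of Beilinson, Ginzburg, and Soergel \cite{BGS96}; our weight grading is supplied by Cirici and Horel \cite{CH20}. Building injective objects one stratum at a time is modelled on Cousin complexes \cite[Chapter IV]{Har66}, and it has close relatives in \cite{Gre08} and in Sam and Snowden's work on twisted commutative algebras \cite{SS19}. In our case the strata consist of power series with a given order of vanishing.

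Section~\ref{prelim} collects the results that we quote. Section~\ref{hopf-section} introduces Hopf modules, and Section~\ref{proof-section} proves Theorem~\ref{intro-model}. Theorem~\ref{intro-poly} is deduced in Section~\ref{poly-section}. Section~\ref{inj-section} computes the injective dimension by a purely algebraic argument. The unitary case, where the injective dimension is $2n$, is treated in Section~\ref{unitary-section}.

\section{Preliminaries}\label{prelim}

\noindent{\bf Convention.} All coefficients are rational, and we identify rational spectra with $\D(\QQ)$. Internal gradings are homological, so characteristic classes have negative degree. The shift $\tw1$ raises internal degrees by one, and $[1]$ is the suspension. The letters $\chi,\psi$ denote signs, and $\chi_k$ is the sign of $(-1)^k$.

\subsection{Differential graded objects}
Let $\cB$ be a Grothendieck category with an automorphism $\tw1$. A \emph{dg object} is an object of $\cB$ with a differential of degree $-1$. Inverting the quasi-isomorphisms of dg objects gives a presentable stable $\infty$-category $\Ddg(\cB)$; see \cite{Fra96,BR11}. It should be distinguished from the usual derived $\infty$-category $\D(\cB)$. If $I\in\cB$ is injective and is given the zero differential, then homotopy classes of maps into $I$ are the same as maps out of homology. Hence
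\begin{equation}\label{inj-maps}
\Hom_{\Ddg(\cB)}(X,I)\cong\Hom_{\cB}(H_*X,I).
\end{equation}

\begin{lemma}\label{quotient}
Let $\cN\subseteq\cB$ be a localizing subcategory with $\cN\tw1=\cN$. Then $\Ddg(\cB/\cN)$ is the Verdier quotient of $\Ddg(\cB)$ by the objects with homology in $\cN$.
\end{lemma}

\begin{proof}
The quotient functor $q\colon\cB\to\cB/\cN$ has a fully faithful right adjoint \cite{Gab62}, and this remains true on dg objects. So $q$ is a localization on dg objects. Consequently $\Ddg(\cB/\cN)$ is obtained from the dg objects of $\cB$ by inverting the maps $f$ for which $qf$ is a quasi-isomorphism. As $q$ is exact, these are the maps whose cone has homology in $\cN$.
\end{proof}

For an autoequivalence $\theta$ of a presentable stable $\infty$-category $\cC$, let $\cC^\theta$ be the $\infty$-category of objects $Y$ equipped with an equivalence $Y\simeq\theta Y$.

\begin{lemma}\label{degrading}
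Let $u\colon\cE\to\cC$ be a conservative, colimit-preserving functor of presentable stable $\infty$-categories with a left adjoint $l$. Suppose given $u\simeq\theta u$ such that the induced map $\bigoplus_{i\in\ZZ}\theta^iY\to ulY$ is an equivalence for all $Y$. Then $u$ lifts to an equivalence $\cE\simeq\cC^\theta$.
\end{lemma}

\begin{proof}
Both $\cE$ and $\cC^\theta$ are monadic over $\cC$, and the free object of $\cC^\theta$ on $Y$ is $\bigoplus_i\theta^iY$. The lift of $u$ therefore induces an equivalence of monads, and \cite[Corollary 4.7.3.16]{HA} applies.
\end{proof}

For example, regard a dg object of $\cB$ as a periodic complex. The left adjoint is direct sum totalization, and we obtain
\begin{equation}\label{periodic}
\Ddg(\cB)\simeq\D(\cB)^\theta,\qquad\text{where }\theta=\tw1[-1].
\end{equation}

We also need the universal property of $\D(\cB)$.

\begin{theorem}[{\cite[Theorem C.5.4.9]{SAG}}]\label{Lurie}
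Let $\cC$ be a presentable stable $\infty$-category with an accessible, non-degenerate t-structure that is compatible with filtered colimits. Every exact, colimit-preserving functor from $\cB$ to the heart of $\cC$ extends, uniquely up to equivalence, to a t-exact, colimit-preserving functor $\D(\cB)\to\cC$.
\end{theorem}

\subsection{Orthogonal calculus}
Let $\cJ$ be the topological category of the spaces $\RR^k$ and linear isometric embeddings, so that $\cF=\mathrm{Fun}(\cJ,\D(\QQ))$. We abbreviate $\RR^k$ to $k$ in the argument of a functor. For $n,j\geq0$, let $J_{n,j}\in\cF$ send $W$ to the reduced chains on the Thom space of the vector bundle over $\cJ(\RR^j,W)$ whose fibre at $f$ is $\RR^n\otimes f(\RR^j)^\perp$.

\begin{theorem}[{\cite[\S\S5--7]{Wei95}; see also \cite{MT24,BKT25} for spectrum-valued functors}]\label{Weiss}\leavevmode
\begin{enumerate}
\item A functor $F$ is polynomial of degree at most $n$ if and only if $\map(J_{n+1,j},F)\simeq0$ for all $j$. We have $\cP_{n-1}\subseteq\cP_n$, and $T_n$ is left adjoint to the inclusion $\cP_n\subseteq\cF$.
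\item If $F\in\cP_k$ and $T_{k-1}F\simeq0$, then $F(V)\simeq(S^{V\otimes\RR^k}\wedge\Theta)_{hO(k)}$, naturally in $V$, for a rational spectrum $\Theta$ with an action of $O(k)$.
\end{enumerate}
\end{theorem}

Here $T_{-1}=0$. The functors in (2) are called \emph{homogeneous of degree $k$}. By (1), the kernel $\cK_n$ of $T_n$ is the localizing subcategory generated by the $J_{n+1,j}$.

\subsection{Characteristic classes}\label{classes}
Put $\Lambda_k^\chi:=H^*(BO(k);\QQ_\chi)$ and $\Lambda_k:=\Lambda_k^+\oplus\Lambda_k^-$. This ring is graded by degree and by sign. It is generated by the Pontryagin classes $p_i\in\Lambda_k^+$ and the Euler class $e\in\Lambda_k^-$:
\[\Lambda_{2r+1}=\QQ[p_1,\ldots,p_r],\qquad\Lambda_{2r}=\QQ[p_1,\ldots,p_r,e]/(e^2-p_r).\]
Here $p_0=1$, and $e=0$ if $k$ is odd. For $k\geq1$, the ring $\Lambda_k=H^*(BSO(k))$ is polynomial in $\lfloor k/2\rfloor$ variables, whereas $\Lambda_0=\QQ[e]/(e^2-1)$ is a graded field.

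Let $\Gr\Lambda_k$ be the category of modules graded by degree and sign, and let $\mm_k$ be the ideal of elements of negative degree. Denote by $\cT_k\subseteq\Gr\Lambda_k$ the subcategory of $\mm_k$-power torsion modules. It is closed under injective hulls, and both categories have injective dimension $\lfloor k/2\rfloor$.

Dually, put $A_k^\chi:=H_*(BO(k);\QQ_\chi)$ and $A^\chi:=\bigoplus_kA_k^\chi$. We call $k$ the \emph{rank}. Let $a\in A_1^+$ be the class of a point. Write $x$ for the Euler class in $\Lambda_2=\QQ[x]$, and let $b_i\in A_2^{\chi_i}$ be dual to $x^i$. Restriction to $O(2)^m$ identifies $\Lambda_{2m}^\chi$ with the span of the monomial symmetric functions in $m$ variables all of whose exponents $i$ satisfy $\chi_i=\chi$. Also $\Lambda_{2m+1}^+\cong\Lambda^+_{2m}$ and $\Lambda_{2m+1}^-=0$. Hence Whitney sum gives
\[A^+=\QQ[a,b_2,b_4,\ldots],\qquad b_0=a^2,\qquad A^-=\QQ[b_1,b_3,\ldots].\]
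The diagonal maps of the $BO(k)$ give coassociative ring homomorphisms $\Delta\colon A^{\chi\psi}\to A^\chi\otimes A^\psi$, with
\begin{equation}\label{diagonal}
\Delta b_n=\sum_{i+j=n,\ \chi_i=\chi}b_i\otimes b_j,\qquad
\Delta a=\begin{cases}a\otimes a&(\chi=\psi=+),\\0&(\chi=\psi=-).\end{cases}
\end{equation}
The counit $A^+\to\QQ$ sends $a$ to $1$ and $b_i$ to $0$ for $i>0$.

\subsection{Weights}
Let $\cV$ be the derived $\infty$-category of complexes of vector spaces with an additional $\ZZ$-grading, called \emph{weight}. A homology class of degree $t$ and weight $w$ has \emph{defect} $w-t$. An object is \emph{pure} if all of its homology has defect zero. On $\cV$, the shift $\tw1$ raises both degree and weight by one.

\begin{theorem}[{\cite[\S\S4--7]{CH20} and \cite[\S9.1]{Del74}}]\label{weights}
The rational singular chain functor on complex algebraic varieties lifts, along the functor $\cV\to\D(\QQ)$ that forgets weights, to a symmetric monoidal $\infty$-functor $\tC$. For a connected reductive group $G$, the homology of $\tC(G)$ is an exterior algebra on generators of odd degree and defect one.
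\end{theorem}

The lift is obtained in \cite{CH20} by splitting the weight filtration of mixed Hodge complexes. We take weights in homology to be non-negative.

\section{Hopf modules and the homology of a functor}\label{hopf-section}

\begin{definition}\label{Hopf}
A \emph{comodule} is a pair of graded vector spaces $M^\pm=\bigoplus_{k\geq0}M_k^\pm$ with coassociative and counital maps $\Delta\colon M_k^{\chi\psi}\to A_k^\chi\otimes M_k^\psi$. A \emph{Hopf module} is a comodule in which each $M^\chi$ is an $A^\chi$-module, compatibly with degree and rank, such that $\Delta(zv)=\Delta(z)\Delta(v)$ for $z\in A^{\chi\psi}$ and $v\in M^{\chi\psi}$. We denote the category of Hopf modules by $\cA$.
\end{definition}

Since $\Lambda_k^\chi$ is the graded dual of $A_k^\chi$, a comodule is just a sequence of torsion modules $M_k\in\cT_k$. The forgetful functor $\cA\to\prod_k\cT_k$ creates kernels and colimits. It has the exact left adjoint $N\mapsto A\otimes N$, where $(A\otimes N)^\chi=A^\chi\otimes N^\chi$ with the diagonal coaction. Thus $\cA$ is a Grothendieck category, and an injective Hopf module is injective as a comodule.

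For $F\in\cF$, the pair $\HH F$ of \eqref{homology} is a Hopf module. The coaction comes from the diagonal of $BO(k)$; equivalently, $\Lambda_k$ acts by cap product. The action comes from the $O(i)\times O(j)$-equivariant maps $F(j)\to F(i+j)$. They are compatible because Whitney sum commutes with diagonal maps. The functor $\HH\colon\cF\to\cA$ is homological and preserves direct sums.

\begin{example}\label{Stiefel}
Let $P_j:=C_*(\cJ(j,-))$ be the representable functor. Since $\cJ(j,i+j)=O(i+j)/O(i)$, we have $(\HH P_j)_{i+j}^\chi=A_i^\chi$. Thus $\HH P_j=A\otimes S_j$, where $S_j\in\cT_j$ has $S_j^+=S_j^-=\QQ$ in degree zero. For $j\geq1$, the graded maps $S_j\to E$ are given by the socle of $E$. For $j=0$, they are given by $E^+$, which determines $E$.
\end{example}

\begin{lemma}\label{generators}
The objects $(A\otimes S_j)\tw t$, for $j\geq0$ and $t\in\ZZ$, are compact generators of $\D(\cA)$.
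\end{lemma}

\begin{proof}
The free and forgetful functors are exact, so $\RHom_\cA(A\otimes S_j,X)\simeq\RHom_{\cT_j}(S_j,X_j)$. The case $j=0$ being immediate, let $j\geq 1$. The category $\cT_j$ has finite injective dimension, and its injectives are injective in $\Gr\Lambda_j$. Hence the right-hand side, taken in all internal degrees, is the Koszul complex of $X_j$ on the polynomial generators of $\Lambda_j$. This complex commutes with direct sums. It is acyclic only if $X_j$ is, because the generators act locally nilpotently.
\end{proof}

\section{Proof of Theorem~\ref{intro-model}}\label{proof-section}

The isometric embeddings $\CC^j\to\CC^k$ for the standard quadratic forms make up the variety $O_k(\CC)/O_{k-j}(\CC)$. It contains $\cJ(j,k)$ as a deformation retract, and composition is algebraic. Applying $\tC$, we obtain a category $\tJ$ enriched in $\cV$. We may regard it as a dg category with a weight grading \cite{Hau15}. After forgetting weights it is equivalent to $C_*(\cJ)$, whose modules form $\cF$.

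Let $\tF$ be the derived $\infty$-category of weight-graded $\tJ$-modules. It is compactly generated by the shifts $P_j\tw t$ of the representable modules, which we again denote by $P_j$. We will show that $\tF\simeq\D(\cA)$ and then forget weights. In this section all tensor products are derived, and $O_k$ and $SO_k$ denote the complex groups.

\begin{lemma}\label{orbits}
For a weight-graded module $X$ over $\Gamma:=\tC(SO_k)$, put $X_h:=\QQ\otimes_\Gamma X$.
\begin{enumerate}
\item The object $\QQ_h$ is pure.
\item Every defect that occurs in $H_*X_h$ occurs in $H_*X$.
\item If $X_h\simeq0$, then $X\simeq0$. The same holds for modules without weights.
\item If $X$ is pure, then $H_*X_h$ is an injective torsion module over $H^*(BSO(k))$, and $H_*X$ maps isomorphically onto its socle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Theorem~\ref{weights}, the bar spectral sequence starts from a divided power algebra on the suspensions of classes of defect one. These suspensions are pure.

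(2): The algebra $\Gamma$ is connective with $H_0\Gamma=\QQ$. So a minimal cell resolution of $\QQ$ has an increasing exhaustive filtration with quotients $H_t(\QQ_h)\otimes\Gamma$. Thus $X_h$ has such a filtration with quotients $H_t(\QQ_h)\otimes X$, and we use (1).

(3): The Postnikov filtration of $\Gamma$ is finite. It filters $X=\Gamma\otimes_\Gamma X$ with quotients $H_t(\Gamma)\otimes X_h$.

(4): All quotients in the filtration of (2) are pure, while connecting maps change the defect by one. Hence $H_*X\to H_*X_h$ is injective. Choose a retraction $X_h\to X$ in $\cV$. Its adjoint is an equivalence from $X$ to the same object with trivial action. Therefore $H_*X_h\cong H_*(BSO(k))\otimes H_*X$, which proves the claim.
\end{proof}

For $F\in\tF$, the homology of $\QQ_\chi\otimes_{\tC(O_k)}F(k)$ is $(\HH F)_k^\chi$, now equipped with weights. If $k\geq1$, the sum over the two signs is $H_*F(k)_h$. In particular, $A$ and the rings $\Lambda_k$ are pure.

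The structure maps of $\HH F$ preserve weights. For the coaction, this holds because cap product is the action of $\Ext_{\tC(O_k)}(\QQ_\chi,\QQ_\psi)$ on the first tensor factor. For the action, consider the map of right $\tC(O_j)$-modules
\begin{equation}\label{block}
(\QQ_\chi\otimes_{\tC(O_i)}\QQ)\otimes\QQ_\chi\simeq\QQ_\chi\otimes_{\tC(O_i\times O_j)}\tC(O_j)\longrightarrow\QQ_\chi\otimes_{\tC(O_{i+j})}\tJ(j,i+j).
\end{equation}
It is induced by algebraic maps, and it is an equivalence because it is one after forgetting weights. The action is obtained by tensoring \eqref{block} with $F(j)$ and composing with the structure map of $F$.

It follows that the part of $\HH F$ of defect $s$, graded by weight, is a Hopf module. We denote it by $\HH^sF$. The functor $\HH^0\colon\tF\to\cA$ is homological, preserves direct sums, and commutes with $\tw1$. We have $\HH^sF=\HH^0(F[s])$. By Lemma~\ref{orbits}(3), the $\HH^s$ jointly detect zero objects. By \eqref{block},
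\begin{equation}\label{P-pure}
\HH^0P_j=A\otimes S_j,\qquad\HH^sP_j=0\quad(s\neq0).
\end{equation}

\begin{proposition}\label{t-structure}
The subcategories
\[\tF^{\leq0}:=\{F\mid\HH^sF=0\ \forall s>0\}\quad\text{and}\quad\tF^{\geq0}:=\{F\mid\HH^sF=0\ \forall s<0\}\]
form a non-degenerate, compactly generated t-structure on $\tF$.
\end{proposition}

\begin{proof}
Consider the t-structure generated by the $P_j\tw t$. Its connective part is their closure under colimits and extensions, so it lies in $\tF^{\leq0}$ by \eqref{P-pure}. Its coconnective part consists of the $F$ for which every $F(j)$ has only non-negative defects. This lies in $\tF^{\geq0}$ by Lemma~\ref{orbits}(2).

Now apply the $\HH^s$ to a truncation triangle $\tau^{\leq0}F\to F\to\tau^{\geq1}F$. If $F\in\tF^{\leq0}$, then all $\HH^s(\tau^{\geq1}F)$ vanish, so $\tau^{\geq1}F\simeq0$. The other side is symmetric. Thus both inclusions are equalities. Non-degeneracy follows since the $\HH^s$ detect zero objects.
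\end{proof}

Let $\cH$ be the heart of this t-structure.

\begin{proposition}\label{heart}
The functor $\HH^0\colon\cH\to\cA$ is an equivalence. If $F,R\in\cH$ and $R$ is injective, then $\Hom_{\tF}(F,R[s])=0$ for $s\neq0$.
\end{proposition}

\begin{proof}
Write $|M|=M^+\oplus M^-$ for the graded vector space underlying $M\in\cA$, and let $W$ be a graded vector space. By Brown representability, there is $R_W\in\tF$ with
\begin{equation}\label{RW}
\Hom_{\tF}(F,R_W)\cong\Hom(|\HH^0F|,W).
\end{equation}
Taking $F=P_j\tw t[s]$, we see from \eqref{P-pure} that every $R_W(j)$ is pure. Thus $R_W\in\cH$ by Lemma~\ref{orbits}(2). Similarly, $M\mapsto\Hom(|M|,W)$ is represented by an injective object $R'_W\in\cA$. The universal map $|\HH^0R_W|\to W$ gives a morphism $\gamma\colon\HH^0R_W\to R'_W$.

We claim that $\gamma$ is invertible. The composite
\[\Hom_{\tF}(P_j\tw t,R_W)\to\Hom_\cA((A\otimes S_j)\tw t,\HH^0R_W)\xrightarrow{\gamma}\Hom_\cA((A\otimes S_j)\tw t,R'_W)\]
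is the bijection \eqref{RW}. The first map is bijective by Example~\ref{Stiefel} and Lemma~\ref{orbits}(4). Hence $\gamma$ is an isomorphism on socles in each rank. Its source is an injective comodule by Lemma~\ref{orbits}(4), where the grading by sign does not affect injectivity as $2$ is invertible. Its target is an injective comodule too. This proves the claim.

The functors $|\HH^0-|$ on $\cH$ and $|-|$ on $\cA$ are exact and conservative, and they have right adjoints. Thus they are comonadic. By the claim, $\HH^0$ induces an isomorphism of the comonads, so it is an equivalence. Finally, an injective object of $\cH$ is a summand of some $R_W$, and the last assertion follows from \eqref{RW}.
\end{proof}

\begin{theorem}\label{model}
There is an equivalence $\cF\simeq\Ddg(\cA)$ under which $\HH$ corresponds to taking homology.
\end{theorem}

\begin{proof}
By Theorem~\ref{Lurie} and Propositions~\ref{t-structure} and~\ref{heart}, the equivalence $\cA\simeq\cH$ extends to a t-exact, colimit-preserving functor $\rho\colon\D(\cA)\to\tF$. By uniqueness, $\rho$ commutes with $\tw1$.

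For $M,N\in\cA$, the maps $\Ext^s_\cA(M,N)\to\Hom_{\tF}(\rho M,\rho N[s])$ form a morphism of $\delta$-functors in $N$. It is bijective for $s\leq0$, and both sides vanish when $s>0$ and $N$ is injective. Hence it is bijective for all $s$. In particular, $\rho$ is fully faithful on the compact generators of Lemma~\ref{generators}. It sends them to the compact generators $P_j\tw t$, so it is an equivalence.

The autoequivalence $\theta=\tw1[-1]$ of $\tF$ shifts weights only. Forgetting weights $\tF\to\cF$ has a right adjoint $u$, which places a copy of a module in every weight. It satisfies the hypotheses of Lemma~\ref{degrading}. Together with \eqref{periodic}, this gives
\[\cF\simeq\tF^\theta\simeq\D(\cA)^\theta\simeq\Ddg(\cA).\]
The assertion about homology holds because $\HH^0(uF)=\HH F$.
\end{proof}

In particular, every Hopf module is the homology of a functor: give it the zero differential.

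\section{Serre quotients corresponding to polynomial approximations}\label{poly-section}

Recall that $M\in\cN_n$ if $b_i$ acts locally nilpotently on $M^{\chi_i}$ for $0\leq i\leq n$. These are localizing subcategories
\[\cA=\cN_{-1}\supseteq\cN_0\supseteq\cN_1\supseteq\cdots.\]

\begin{lemma}\label{Thom}\leavevmode
\begin{enumerate}
\item If $F\in\cK_n$, then $\HH F\in\cN_n$.
\item If $F$ is nonzero and homogeneous of degree $k$, then $\HH F\notin\cN_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The functors with homology in $\cN_n$ form a localizing subcategory, so we may take $F=J_{n+1,j}$. Let $\mathrm{Th}_m$ be the Thom space of $n+1$ copies of the universal bundle on $BO(m)$. Then $(\HH F)_{j+m}^\chi=\widetilde H_*(\mathrm{Th}_m;\QQ_\chi)$. The action of $b_i$ is induced by
\[BO(2)_+\wedge\mathrm{Th}_m\to\mathrm{Th}_2\wedge\mathrm{Th}_m\to\mathrm{Th}_{m+2},\]
where the first map comes from the zero section. The reduced homology of $\mathrm{Th}_2$, with either coefficient system, vanishes below degree $2n+2$. So $b_i$ acts by zero for $i\leq n$.

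(2): Take $\Theta\not\simeq0$ as in Theorem~\ref{Weiss}(2), and put $E^\psi:=\pi_*(\Theta\otimes\QQ_\psi)_{hO(k)}$. Then $E\neq0$ by Lemma~\ref{orbits}(3). The orientation character of the $O(m)\times O(k)$-representation $\RR^m\otimes\RR^k$ is $\QQ_{\chi_k}\boxtimes\QQ_{\chi_m}$. So the Thom isomorphism gives
\[(\HH F)_m^{\chi_k}\cong(A_m^+\otimes E^{\chi_m})\tw{km}.\]
Under it, the map $F(m)\to F(2+m)$ becomes cap product with the Euler class of $\RR^2\otimes\RR^k$. This class has the form $\pm x^k+\sum_{i<k}x^i\pi_i$ with $\pi_i\in\mm_k$. Hence, for homogeneous $v\in E$,
\[b_k\cdot(y\otimes v)=\pm b_0y\otimes v+(\text{terms whose second factor has smaller degree}).\]
As $b_0$ is a nonzerodivisor of $A^+$, the element $b_k$ acts injectively on $(\HH F)^{\chi_k}\neq0$.
\end{proof}

\begin{theorem}\label{polynomial}
We have $\cK_n=\{F\in\cF\mid\HH F\in\cN_n\}$. The equivalence of Theorem~\ref{model} induces an equivalence $\cP_n\simeq\Ddg(\cA_n)$, under which $T_n$ is induced by $\cA\to\cA_n$.
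\end{theorem}

\begin{proof}
One inclusion is Lemma~\ref{Thom}(1). Suppose that $\HH F\in\cN_n$ and $T_nF\not\simeq0$, and let $k\leq n$ be least with $T_kF\not\simeq0$. Then $T_kF$ is homogeneous of degree $k$. The fibre of $F\to T_kF$ lies in $\cK_k$, so its homology lies in $\cN_k$, as does that of $F$. Thus $\HH(T_kF)\in\cN_k$, contrary to Lemma~\ref{Thom}(2).

Since $T_n$ identifies $\cF/\cK_n$ with $\cP_n$, the second assertion follows from Lemma~\ref{quotient}.
\end{proof}

\begin{corollary}
A map $F\to G$ in $\cF$ induces an equivalence $T_nF\to T_nG$ if and only if the kernel and cokernel of $\HH F\to\HH G$ belong to $\cN_n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{polynomial} to the cofibre.
\end{proof}

\section{Injective Hopf modules and injective dimension}\label{inj-section}

We begin with a geometric reading of \eqref{diagonal}. Put $\sX^\chi:=\Spec A^\chi$ and $\sX:=\sX^+\sqcup\sX^-$. Using $a$ and $\sum b_ix^i$ as coordinates, a point of $\sX^+$ is a pair $(\alpha,f)$ in which $f$ is an even power series and $\alpha^2=f(0)$. A point of $\sX^-$ is a pair $(0,f)$ in which $f$ is an odd power series. Formula \eqref{diagonal} says that $\sX$ is a monoid under
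\[(\beta,g)(\alpha,f)=(\beta\alpha,gf).\]
Its group of units $\sG\subseteq\sX^+$ is the locus where $\alpha$ is invertible. A Hopf module $M$ defines a quasi-coherent sheaf on $\sX$, and the coaction makes this sheaf $\sG$-equivariant.

Let $\sY_k\subseteq\sX^{\chi_k}$ be the closed subscheme on which $f$ is a monic polynomial of degree $k$. We identify $\sY_k$ with $\Spec\Lambda_k$ through the surjection
\[\lambda_k\colon A^{\chi_k}\to\Lambda_k,\qquad\sum b_ix^i\mapsto\sum p_ix^{k-2i},\qquad a\mapsto e.\]
It is homogeneous if an element of degree $t$ and rank $m$ is given the new degree $t-km$ and the sign $\chi_m$. Multiplication $\sY_i\times\sY_j\to\sY_{i+j}$ is then given by the Whitney sum formula. Regrading $M^{\chi_k}$ in the same way, we define
\[\Phi_k\colon\cA\to\Gr\Lambda_k,\qquad\Phi_kM:=\Lambda_k\otimes_{A^{\chi_k}}M^{\chi_k}.\]

This functor has a right adjoint $\Psi_k$, given by
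\[(\Psi_kE)_m^\chi:=(A_m^{\chi\chi_k}\otimes E^{\chi_m})\tw{km}.\]
The coaction is on the first factor, and $z\in A^\chi$ acts as $(1\otimes\lambda_k)\Delta z$. The adjunction sends a homogeneous $A^{\chi_k}$-linear map $\varphi\colon M^{\chi_k}\to E$ to $(1\otimes\varphi)\Delta$. Its inverse is composition with the counit of $A^+$.

\begin{lemma}\label{flat}
The multiplication map $\mu\colon\sG\times\sY_k\to\sX^{\chi_k}$ is flat.
\end{lemma}

\begin{proof}
Truncating series modulo $x^N$ for $N>k$ presents $\mu$ as an inverse limit of maps of smooth affine schemes of finite type over $\QQ$. It suffices to show that these are smooth. By equivariance, we need only check that the differential is surjective at points $(1,y)$, where $y=(\alpha,f)\in\sY_k$.

A tangent vector to the target at $y$ is a pair $(\dot\alpha,\dot f)$, where $\dot f$ is a polynomial of the same parity as $f$ and $\dot f(0)=2\alpha\dot\alpha$. If $k$ is odd, we put $\dot\alpha=0$. Divide by the monic polynomial $f$ to write $\dot f=gf+h$ with $\deg h<k$. Then $g$ is even, and $h$ has the parity of $f$. The vector $(g(0)/2,g)$ is tangent to $\sG$ at $1$. The vector $(\dot\alpha-\alpha g(0)/2,h)$ is tangent to $\sY_k$ at $y$, because $h(0)=2\alpha\dot\alpha-g(0)\alpha^2$. Together they map to $(\dot\alpha,\dot f)$.
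\end{proof}

\begin{proposition}\label{Phi}
The functor $\Phi_k$ is exact, and it maps $\cN_{k-1}$ into $\cT_k$. A Hopf module $M$ belongs to $\cN_n$ if and only if $\Phi_kM=0$ for all $k\leq n$.
\end{proposition}

\begin{proof}
Equivariance gives a natural isomorphism $\mu^*M\cong\mathcal O(\sG)\otimes\Phi_kM$. So $\Phi_k$ is exact by Lemma~\ref{flat}. The ideal $\mm_k$ is generated up to radical by the $\lambda_k(b_i)$ with $i<k$, which proves the second assertion. Since $\lambda_k(b_k)=1$, the functor $\Phi_k$ vanishes on $\cN_k$.

By induction, it remains to show that $M\in\cN_{k-1}$ and $\Phi_kM=0$ imply $M^{\chi_k}[b_k^{-1}]=0$. This module is supported on the points $(\alpha,f)$ at which $f$ has order exactly $k$. After a field extension, such a point is a unit times a point of $\sY_k$ with series $x^k$. So it lies in the image of $\mu$. As $\mu$ is flat and $\mu^*M=0$, the stalk of $M$ at that point vanishes.
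\end{proof}

For a sign $\psi$, the space $\Lambda^\psi:=\bigoplus_k\Lambda_k^\psi$ is a coalgebra under Whitney sum. It is the graded dual of the algebra $A^\psi$. Restricting the coaction of $M\in\cA$ to $\sY_i\times\sY_j$ gives maps
\[(\Phi_{i+j}M)^\psi\to\Lambda_i^\psi\otimes(\Phi_jM)^\psi.\]
The signs agree because the two factors of the coaction have the same rank. Thus $\Phi^\psi M:=\bigoplus_k(\Phi_kM)^\psi$ is a comodule over $\Lambda^\psi$. We call $k$ the \emph{level}.

\begin{lemma}\label{cofree}
Let $E\in\cT_j$. Then $\Phi^\psi\Psi_jE$ is the cofree comodule $\Lambda^\psi\otimes E^\psi$, with $E^\psi$ in level $j$. In particular, $\Phi_k\Psi_jE=0$ for $k<j$, and the counit $\Phi_j\Psi_jE\to E$ is invertible.
\end{lemma}

\begin{proof}
Both functors commute with filtered colimits, so we may assume that $\mm_j^tE=0$ for some $t$. Put $\mathsf Z:=\Spec\Lambda_j/\mm_j^t$. The sheaf $\Psi_jE$ is the summand of the direct image of $\mathcal O_\sX\boxtimes E$ along $\sX\times\mathsf Z\to\sX$ on which the sign of $E$ agrees with the sign $\chi_m$ given by the rank. It therefore suffices to show that the preimage of $\sY_k$ is $\sY_{k-j}\times\mathsf Z$, to be read as empty when $k<j$. The coaction is then the cofree one, because it is induced by that on the first factor.

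Let $f$ be a monic polynomial of degree $j$ over a ring $R\neq0$, with nilpotent lower coefficients. By Weierstrass division, every series in $R[[x]]$ is uniquely of the form $gf+h$ with $g\in R[[x]]$ and $\deg h<j$. If $gf$ is a polynomial, comparison with division in $R[x]$ shows that $g$ is a polynomial. Hence $gf$ is monic of degree $k$ if and only if $k\geq j$ and $g$ is monic of degree $k-j$.
\end{proof}

\begin{proposition}\label{resolution}
Every object of $\cA_n$ has an injective resolution $I^\bullet$ with
\[I^s=\bigoplus_{k=0}^n\Psi_kE_k^s,\qquad E_k^s\in\cT_k\text{ injective}.\]
The partial sums $\bigoplus_{j\geq k}\Psi_jE_j^s$ form subcomplexes. Their successive quotients are $\Psi_kE_k^\bullet$, for complexes $E_k^\bullet$ in $\cT_k$.
\end{proposition}

\begin{proof}
Let $k\leq n$ and let $E\in\cT_k$ be injective. By Proposition~\ref{Phi}, the functor $\Hom_\cA(-,\Psi_kE)=\Hom(\Phi_k-,E)$ is exact and vanishes on $\cN_n$. So $\Psi_kE$ is injective in $\cA$ and in $\cA_n$, and maps into it are the same in the two categories \cite{Gab62}.

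Given $M\in\cA$, let $M_{(k)}$ be its largest subobject in $\cN_{k-1}$. Embed the torsion module $\Phi_kM_{(k)}$ into an injective $E_k\in\cT_k$. The kernel of the adjoint map $M_{(k)}\to\Psi_kE_k$ is killed by $\Phi_k$, so it lies in $M_{(k+1)}$. Extend each of these maps to $M$. The kernel of $M\to\bigoplus_{k\leq n}\Psi_kE_k$ then lies in $M_{(n+1)}\in\cN_n$. Iterating this construction gives the resolution.

By Lemma~\ref{cofree}, for $E\in\cT_j$ and $E'\in\cT_k$ the group $\Hom(\Psi_jE,\Psi_kE')$ is zero if $k<j$, and it is $\Hom(E,E')$ if $k=j$. This gives the remaining assertions.
\end{proof}

\begin{remark}
For injective $E\in\cT_k$, the functor corresponding to $\Psi_kE$ is homogeneous of degree $k$. Indeed, it lies in $\cK_{k-1}$ by Theorem~\ref{polynomial}, Proposition~\ref{Phi}, and Lemma~\ref{cofree}, and it is right orthogonal to $\cK_k$ by \eqref{inj-maps}. So the filtration in Proposition~\ref{resolution} is the algebraic form of the Weiss tower.
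\end{remark}

To bound the complexes $E_k^\bullet$, write $A^\psi=\Sym Q^\psi$, where $Q^\psi$ is spanned by the polynomial generators listed in Section~\ref{classes}. A $\Lambda^\psi$-comodule $Z$ has a Koszul cochain complex $\bigwedge^\bullet(Q^\psi)^\vee\otimes Z$. Here ${}^\vee$ is the graded dual, and the differential is given by the coaction followed by $\Lambda^\psi\to(Q^\psi)^\vee$. Give the dual of a generator of rank $m$ the level $m$. For $M\in\cA$, let $K_k(M)$ be the part of total level $k$ of
\[\bigoplus_\psi{\textstyle\bigwedge^\bullet}(Q^\psi)^\vee\otimes\Phi^\psi M.\]

\begin{lemma}\label{Koszul}
Let $I^\bullet$ be a resolution of $N\in\cA_n$ as in Proposition~\ref{resolution}, and let $k\leq n$. Then $H^s(E_k^\bullet)\cong H^sK_k(N)$ as vector spaces. These vanish for $s>\lceil k/2\rceil$.
\end{lemma}

\begin{proof}
The functor $K_k$ involves only $\Phi_0,\ldots,\Phi_k$. So it is exact and descends to $\cA_n$. Hence the total complex of $K_k(I^\bullet)$ is quasi-isomorphic to $K_k(N)$. On the other hand, the Koszul complex of $\Lambda^\psi$ is dual to the Koszul resolution of $\QQ$ over $A^\psi$. By Lemma~\ref{cofree}, the cohomology of $K_k(I^s)$ is therefore $E_k^s$, in degree zero. So the total complex is also quasi-isomorphic to $E_k^\bullet$.

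All generators have rank two, except for the single generator $a$ of rank one. Thus $\bigwedge^s(Q^\psi)^\vee$ lies in levels at least $2s-1$, and $K_k(N)$ vanishes in degrees $s>\lceil k/2\rceil$.
\end{proof}

\begin{example}\label{sharp}
For $n\geq1$, let $N\subseteq A$ be the Hopf submodule with $N^+=a^nA^+$ and $N^-=0$. It is a summand of the homology $\HH P_n$ of the Stiefel manifolds. We have $\Phi_kN=e^n\Lambda_k$. This is zero for odd $k$. For even $k$, it is spanned by the monomial symmetric functions of Section~\ref{classes} whose exponents are all at least $n$. Hence the graded duals of $\Phi^+N$ and $\Phi^-N$ are
\[A^+/(a,\ b_i\mid 0<i<n,\ i\text{ even})\quad\text{and}\quad A^-/(b_i\mid 0<i<n,\ i\text{ odd}).\]
So the cohomology of each Koszul complex is dual to the exterior algebra on the displayed generators. In level $n$ there is exactly one monomial. It is $b_1\wedge b_3\wedge\cdots\wedge b_{n-1}$ if $n$ is even, and $a\wedge b_2\wedge\cdots\wedge b_{n-1}$ if $n$ is odd. Thus the cohomology of $K_n(N)$ is one-dimensional and lies in degree $\lceil n/2\rceil$.
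\end{example}

\begin{theorem}\label{dimension}
The injective dimension of $\cA_n$ is $n$.
\end{theorem}

\begin{proof}
Let $N\in\cA_n$, and resolve it as in Proposition~\ref{resolution}. By Lemma~\ref{Koszul}, the complex of injectives $E_k^\bullet$ has no cohomology above degree $\lceil k/2\rceil$. Since $\cT_k$ has injective dimension $\lfloor k/2\rfloor$, this complex is homotopy equivalent to one that vanishes above degree $k$. For any $M$, the complex $\Hom(M,I^\bullet)$ has a finite filtration with quotients $\Hom(\Phi_kM,E_k^\bullet)$ for $k\leq n$. Therefore $\Ext^s_{\cA_n}(M,N)=0$ for $s>n$.

The category $\cA_0$ is nonzero, so it remains to prove the lower bound for $n\geq1$. Take $N$ as in Example~\ref{sharp}. Then $E_n^\bullet$ is quasi-isomorphic to a simple module $S$ placed in degree $\lceil n/2\rceil$. The Koszul resolution over $\Lambda_n$ provides a simple module $S'$ with $\Ext_{\cT_n}^{\lfloor n/2\rfloor}(S',S)\neq0$. By Lemma~\ref{cofree},
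\[\Ext^n_{\cA_n}(\Psi_nS',N)=H^n\Hom(S',E_n^\bullet)=\Ext_{\cT_n}^{\lfloor n/2\rfloor}(S',S)\neq0.\qedhere\]
\end{proof}

\begin{corollary}\label{Adams}
For $F,G\in\cF$, there is a strongly convergent spectral sequence
\[E_2^{s,t}=\Ext^s_{\cA_n}(\HH F\tw t,\HH G)\Longrightarrow\pi_{t-s}\map(F,T_nG),\qquad0\leq s\leq n.\]
Any composite of $n+1$ maps in $\cP_n$, each of which induces zero in $\cA_n$, is null.
\end{corollary}

\begin{proof}
By Theorem~\ref{polynomial}, we may work in $\Ddg(\cA_n)$. Choose an injective resolution of $\HH G$ of length $n$. By \eqref{inj-maps}, it is realized by triangles $G_{s+1}\to G_s\to I^s[-s]$ with $G_0=T_nG$, in which the second map is injective on homology. Then $G_{n+1}\simeq0$. Applying $\map(F,-)$ to this finite tower gives the spectral sequence. A map into $G_s$ that is zero on homology lifts to $G_{s+1}$. So a composite of $n+1$ such maps ending at $G_0$ lifts to $G_{n+1}$.
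\end{proof}

\section{Unitary calculus}\label{unitary-section}

Now let $\cF^U$ consist of the continuous functors from complex inner product spaces to rational spectra, and let $\cP_n^U$ consist of those that are polynomial of degree at most $n$. Theorem~\ref{Weiss} holds with $\CC$ and $U(k)$ in place of $\RR$ and $O(k)$; see \cite{Tag22}. Since $U(k)$ is connected, no signs are needed. Put
\[A^U:=\bigoplus_kH_*(BU(k))=\QQ[b_0,b_1,b_2,\ldots],\qquad\Delta b_n=\sum_{i+j=n}b_i\otimes b_j,\]
where $b_i\in H_{2i}(BU(1))$. Let $\cA^U$ be the category of graded Hopf modules over this bialgebra. Let $\cA_n^U$ be its quotient by the objects on which $b_0,\ldots,b_n$ act locally nilpotently.

\begin{theorem}
There are equivalences $\cF^U\simeq\Ddg(\cA^U)$ and $\cP_n^U\simeq\Ddg(\cA_n^U)$, under which $T_n$ is induced by the quotient functor. The injective dimension of $\cA_n^U$ is $2n$.
\end{theorem}

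\begin{proof}
We repeat the preceding proofs, omitting $a$ and all signs, with $\Lambda_k=\QQ[c_1,\ldots,c_k]$ and $S_j=\QQ$. The remaining changes are as follows.

In Section~\ref{proof-section}, use the varieties of injective linear maps, and use $GL_k(\CC)$ in place of both $O_k$ and $SO_k$. In Lemma~\ref{Thom}, use $BU(1)$ in place of $BO(2)$. The Thom space over $BU(1)$ again has no reduced homology below degree $2n+2$, and the Euler class of $\CC\otimes\CC^k$ is $\sum c_ix^{k-i}$. This gives the two equivalences.

In Section~\ref{inj-section}, the monoid $\sX$ consists of all power series, and $\lambda_k$ sends $\sum b_ix^i$ to $\sum c_ix^{k-i}$. The shift $km$ is replaced by $2km$. The division arguments in Lemmas~\ref{flat} and~\ref{cofree} apply without the coordinate $\alpha$. All generators of $A^U$ have rank one, so $K_k$ vanishes above degree $k$. As $\cT_k$ has injective dimension $k$, the upper bound is $2n$.

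For the lower bound, take $N=b_0^nA^U$. Then $\Phi_kN=c_k^n\Lambda_k$, and the graded dual of $\bigoplus_k\Phi_kN$ is $A^U/(b_0,\ldots,b_{n-1})$. So the cohomology of $K_n(N)$ is one-dimensional and lies in degree $n$. As in Theorem~\ref{dimension}, we get $\Ext^{2n}(\Psi_nS',N)\neq0$ for a suitable simple module $S'$.
\end{proof}

The category $\cF$ has a Day convolution product, and Hopf modules have a tensor product over $A$. Our proof does not compare them, so we end with the following.

\begin{question}
Can the equivalence of Theorem~\ref{model} be made symmetric monoidal?
\end{question}

\end{document}
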